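\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Pic}{Pic}
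\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Orlov's rationality conjecture and standard exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; Secondary 14J26, 14J45, 16E40}
\keywords{Exceptional collection, mutation, rational surface, weak Fano variety}

\begin{abstract}
Lin and Zhang proved that a complex surface is rational if it has a full exceptional collection in three blocks, or one with at most one member that is not a line bundle. We classify these collections. After deformation to a very general rational surface, each of them is obtained by mutations and shifts from Orlov's blowup collection. In particular, on the blowup of the plane in any number of very general points, all full exceptional collections of line bundles lie in one orbit. Every full three-block collection of arbitrary complexes is strong after shifts, and we determine exactly which surfaces carry one: they are the weak del Pezzo surfaces satisfying a condition on their root system. In any dimension $n$, a formal full collection in $n+1$ blocks is strong after shifts, and the variety is weak Fano.
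\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{From rationality to classification}

Orlov's conjecture for surfaces asserts that a full exceptional collection forces rationality. Its converse is a construction. If $\pi\colon X\to Y$ is the blowup of $Y=\PP^2$ or $\PP^1\times\PP^1$ in distinct points, with exceptional curves $C_1,\dots,C_k$, then
\begin{equation}\label{eq:orlov}
 \bigl(\cO_{C_1}(-1),\dots,\cO_{C_k}(-1),\pi^*\bF\bigr)
\end{equation}
is full and exceptional \cite{Orl92}. Here $\bF$ is $(\cO,\cO(1),\cO(2))$ or $(\cO,\cO(1,0),\cO(0,1),\cO(1,1))$. A sharper question than rationality is whether this construction accounts for a given collection, up to mutation and deformation.

Lin and Zhang \cite[Theorem~1.3]{LZb} proved rationality for two classes of full collections: those with at most three blocks, and those in which at most one member is not a shifted line bundle. A \emph{block} means a string of consecutive members with no Ext groups between distinct members. We answer the sharper question for both classes, and for a third.

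\subsection{Standard collections}

Call a rational surface \emph{unnodal} if it contains no smooth rational curve of self-intersection at most $-2$. The blowup of $\PP^2$ in very general points is unnodal \cite{dF05}. Two collections are \emph{equivalent} if they are related by mutations and shifts of members. On an unnodal surface all the collections \eqref{eq:orlov} are equivalent (Lemma~\ref{lem:standard}). We call the collections in this equivalence class \emph{standard}.

\begin{theorem}\label{thm:main}
Let $\bE$ be a full exceptional collection on a smooth connected projective complex surface $X$. Assume one of the following:
\begin{enumerate}[(i)]
 \item $\bE$ has at most three blocks, whose members are arbitrary objects;
 \item at most one member of $\bE$ is not a shifted line bundle;
 \item $\bE$ contains line bundles $L,L'$ with $\Hom(L,L')\ne0$ and $\chi(L,L')\ge2$, the other members being arbitrary.
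\end{enumerate}
Then $X$ is rational, and $(X,\bE)$ deforms to a standard collection on an unnodal surface. If $X$ is unnodal, then $\bE$ itself is standard.
\end{theorem}

On unnodal surfaces this proves, for these collections, the transitivity conjectured by Bondal and Polishchuk \cite{BP93}, with no bound on the Picard number. Fullness cannot be weakened to maximal length in (ii), by Krah's example on the blowup of ten general points \cite{Kra24a}. Theorem~\ref{thm:lines} gives a finite procedure which decides whether a maximal collection of type (ii) on an unnodal surface is full.

\subsection{Surfaces with three blocks}

For (i), the conclusion that $X$ is rational can be replaced by a necessary and sufficient condition. A surface is \emph{weak del Pezzo} if $-K_X$ is nef and big. In that case
\[
 R(X)=\{v\in\Pic X: v^2=-2,\ K_Xv=0\}
\]
is a finite root system.

\begin{theorem}\label{thm:three}
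A smooth connected projective complex surface $X$ has a full exceptional collection in at most three blocks if and only if both of the following hold:
\begin{enumerate}[(a)]
 \item $X$ is weak del Pezzo;
 \item $R(X)$ has a subsystem of rank $9-K_X^2$ which contains no effective class and has at most three irreducible components, all of type $A$.
\end{enumerate}
Every such collection is strong after shifts of its members.
\end{theorem}

\subsection{Blocks in higher dimension}

The last assertion is the surface case of a result in all dimensions. A collection is \emph{formal} if the dg category on its members is quasi-equivalent, with the same objects, to its cohomology. A full collection on an $n$-fold has at least $n+1$ blocks (Lemma~\ref{lem:ghost}).

\begin{theorem}\label{thm:formal}
Let $X$ be a smooth connected projective complex variety of dimension $n\ge1$ with a formal full exceptional collection in $n+1$ blocks. Then the collection is strong after shifts, and $-K_X$ is semiample and big. If $-K_X$ is ample, the members are shifts of vector bundles.
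\end{theorem}

In particular $X$ is rationally connected \cite{Zha06}. The grading of the Ext algebra defines a vector field on $X$. Lin and Zhang use this field on a hypothetical nonrational surface, where every vector field is zero. We show that it vanishes on every $X$: it acts trivially on objects built from two blocks, whereas two blocks out of $n+1$ already detect all tangent vectors at a general point.

We do not classify arbitrary full collections on surfaces. Nor can we remove formality from Theorem~\ref{thm:formal} when $n\ge3$; for $n\le2$ it is automatic.

\subsection{Relation to previous work}

Rationality under (i) and (ii) is due to Lin and Zhang \cite{LZa,LZb}. From \cite{LZb} we use rationality in case (ii), the point height of line bundles without morphisms, the contraction of exceptional curves, the family of blowups, and the idea of the Euler derivation. Their Proposition~9.3 shows that $-K_X$ is nef and big when a three-block collection is assumed to be strong or to consist of sheaves. Theorem~\ref{thm:three} removes that assumption.

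Transitivity on del Pezzo surfaces is a theorem of Kuleshov and Orlov \cite{KO94}, and their three-block collections were classified by Karpov and Nogin \cite{KN98}. Collections of line bundles were treated by Elagin and Lunts on del Pezzo surfaces \cite{EL16}, and by Krah on blowups of at most nine very general points \cite{Kra24b}.

Strongness for $n+1$ blocks of \emph{sheaves} is due to Bridgeland and Stern \cite{BS10}, following \cite{BP93}. Our passage from strongness to the weak Fano property adapts arguments of Tomonaga \cite{Tom} and of Lin, Zhang and Zhang \cite[Theorem~B.1]{LZZ}. Local freeness follows Positselski \cite{Pos95}. The new ingredients are the use of a hereditary orthogonal to a moving pair of line bundles, the vanishing of the Euler class, and the root criterion.

\subsection{Organization}

Section~\ref{sec:standard} concerns standard collections and deformation. Section~\ref{sec:lines} treats collections containing line bundles, and Section~\ref{sec:formal} proves Theorem~\ref{thm:formal}. Theorems~\ref{thm:three} and~\ref{thm:main} are proved in Section~\ref{sec:three}.

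\subsection{Conventions}

The base field is $\C$, and pullbacks and restrictions are derived. In an exceptional collection $\RHom(E_j,E_i)=0$ for $j>i$. It is \emph{strong} if all $\RHom(E_i,E_j)$ are concentrated in degree zero. We write $\cB^\perp=\{A:\RHom(\cB,A)=0\}$. By additivity of Hochschild homology, a variety with a full exceptional collection has $H^{>0}(X,\cO_X)=0$. On a rational surface, \emph{maximal length} means length $\rk K_0(X)=12-K_X^2$.

\section{Standard collections and deformation}\label{sec:standard}

Let $X$ be unnodal, and let $X\to Z$ be a birational morphism to a smooth surface. Taking strict transforms shows that $Z$ is unnodal and that the morphism is a blowup of distinct points. In particular $X$ has a birational morphism to $\PP^2$ or $\PP^1\times\PP^1$.

We use two known facts. Any two full exceptional collections on a del Pezzo surface are equivalent \cite{KO94}. On any smooth projective variety, left mutation of the last member of a full collection through all the others tensors it with the canonical bundle, up to shift \cite{BP93}. Hence a full collection is equivalent to its twist by the canonical bundle.

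\begin{lemma}\label{lem:standard}
Let $X$ be unnodal.
\begin{enumerate}[(1)]
 \item All collections \eqref{eq:orlov} on $X$ are equivalent.
 \item Let $f\colon X\to Z$ be a blowup with exceptional curves $C_1,\dots,C_r$, and let $\bG$ be standard on $Z$. Then $(\cO_{C_1}(-1),\dots,\cO_{C_r}(-1),f^*\bG)$ is standard.
 \item The twist of a standard collection by a line bundle is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaves $\cO_{C_i}(-1)$ are mutually orthogonal, so their order is immaterial. If two blowdowns factor through the same morphism from $X$ to a del Pezzo surface, their collections are equivalent by \cite{KO94}. A nontrivial blowdown to $\PP^1\times\PP^1$ factors through the del Pezzo surface of degree seven, which maps to $\PP^2$. It therefore suffices to compare two blowdowns to $\PP^2$.

By Nagata's theorem \cite{Har85}, their bases of $\Pic X$ are related by a sequence of permutations of the exceptional classes and standard quadratic reflections. No three centres of a blowdown of $X$ are collinear. So each reflection takes the basis of a blowdown to the basis of another blowdown, and the two factor through a common del Pezzo surface of degree six. This proves (1). Assertion (2) follows because $f^*$ is fully faithful and hence commutes with mutations.

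For (3), it suffices to twist \eqref{eq:orlov} by generators of $\Pic X$. A pullback from $Y$ fixes the $\cO_{C_i}(-1)$ and replaces $\bF$ by an equivalent collection. For $\cO_X(C_i)$, let $f\colon X\to Z$ contract $C_i$, and write the collection as $(\cO_{C_i}(-1),f^*\bG)$. Then $\cO_X(C_i)=\omega_X\otimes f^*\omega_Z^{-1}$, and both factors preserve its equivalence class.
\end{proof}

\begin{lemma}\label{lem:deform}
Let $\bE$ be a full exceptional collection on a rational surface $X$. Then $(X,\bE)$ is a fibre of a smooth projective family over a smooth irreducible base, equipped with perfect complexes forming a full exceptional collection on every fibre. The very general fibre is unnodal, and members which are line bundles remain line bundles.
\end{lemma}

\begin{proof}
We may assume that $X$ is an iterated blowup of a Hirzebruch surface $\FF_a$. The projectivized universal extension over the affine space $\Ext^1_{\PP^1}(\cO(a),\cO)$ has special fibre $\FF_a$ and general fibre $\FF_0$ or $\FF_1$. Repeatedly pull the family back to its own total space and blow up the diagonal, as in \cite[Lemma~8.6]{LZb}. The result has a smooth irreducible base and contains $X$. Its very general fibre is $\FF_0$ or a blowup of $\PP^2$ in very general points, hence is unnodal \cite{dF05}.

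Exceptional objects extend over an \'etale neighbourhood of a point of the base, and being a full exceptional collection is an open condition \cite[Theorem~3.3 and Proposition~3.9]{Hu}. Being a line bundle on a fibre is also an open condition on a perfect complex.
\end{proof}

\section{Collections containing line bundles}\label{sec:lines}

Throughout this section $X$ is unnodal.

\subsection{The orthogonal of a moving pair}

\begin{lemma}\label{lem:divisor}
Let $D>0$ be an effective divisor with $R\Gamma(X,\cO_X(-D))=0$. Then either $D$ is a $(-1)$-curve, or $m=D^2\ge0$ and $|D|$ is base point free of dimension $m+1$, with smooth rational general member.
\end{lemma}

\begin{proof}
We have $H^0(\cO_D)=\C$ and $H^1(\cO_D)=0$. Each prime component $C$ therefore has $H^1(\cO_C)=0$. It is smooth and rational, so $C^2\ge-1$. If $D\ne C$, the sequence
\[
 0\to\cO_C(C-D)\to\cO_D\to\cO_{D-C}\to0
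\]
gives $H^0(\cO_C(C-D))=0$. Thus $(D-C)C\ge1$ and $DC\ge0$. Consequently $D$ is nef unless it is a $(-1)$-curve.

On a projective curve with $H^1(\cO)=0$, a line bundle of nonnegative degree on each component is globally generated and has no $H^1$ \cite[Proposition~11.1]{Lip69}. Apply this to $\cO_D(D)$. Since $H^1(\cO_X)=0$, the system $|D|$ is free and $h^0(\cO_X(D))=m+2$. A general member is smooth by Bertini's theorem, and its structure sheaf has the same cohomology as $\cO_D$.
\end{proof}

\begin{proposition}\label{prop:moving}
Let $\bE$ be an exceptional collection of maximal length on $X$. Suppose that it contains line bundles $L$ and $L(D)$, where $D>0$ is effective and is not a $(-1)$-curve. Then $\bE$ is full and standard.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:standard}(3) we may take $L=\cO_X$. Left mutations of the other members give a collection $(\bE',\cO_X,\cO_X(D))$, where $\bE'$ lies in
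\[
 \cA=\langle\cO_X,\cO_X(D)\rangle^\perp
\]
and has length $\rk K_0(\cA)$. We construct a blowdown $\pi\colon X\to Y$ with $D\sim\pi^*H$, and a full collection $(\mathbf V,\cO_Y,\cO_Y(H))$ of vector bundles on $Y$. The blowup formula then gives the full collection
\begin{equation}\label{eq:A}
 \bigl(\cO_{C_1}(-1),\dots,\cO_{C_k}(-1),\pi^*\mathbf V\bigr)
\end{equation}
of $\cA$. If $p_i=\pi(C_i)$, duality for the divisor $C_i$ gives
\begin{equation}\label{eq:fibre}
 \RHom(\cO_{C_i}(-1),\pi^*V)\simeq V|_{p_i}[-1],
\end{equation}
naturally in the bundle $V$. Put $m=D^2$.

\emph{The case $m>0$.} By Lemma~\ref{lem:divisor}, $|D|$ maps $X$ onto a nondegenerate surface $Y\subset\PP^{m+1}$. Such a surface has degree at least $m$, so the map is birational and $Y$ has minimal degree. By del Pezzo's classification, $Y$ is a plane, a Veronese surface, a smooth scroll, or a cone over a rational normal curve of degree $m\ge2$. The cone is excluded, since $X$ would dominate its minimal resolution $\FF_m$. Let $H$ be the hyperplane class.

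For the plane take $\mathbf V=(\cO(-1))$. For the Veronese surface take $\mathbf V=(\Omega^1_{\PP^2}(1))$, a shift of the left mutation of $\cO(1)$ through $\cO$. Finally, let $Y$ be the scroll of $\cO(a)\oplus\cO(b)$, with $a,b\ge1$, $a+b=m$ and fibre class $F$. Rotating the full collection $(\cO(-F),\cO,\cO(H),\cO(H+F))$ and using $K_Y=-2H+(m-2)F$ gives
\[
 \mathbf V=(V_1,V_2)=\bigl(\cO(-H+(m-1)F),\ \cO(-F)\bigr).
\]
Here $\RHom(V_1,V_2)=R\Gamma(\PP^1,\cO(-a)\oplus\cO(-b))$.

In all three cases the forward Ext groups of \eqref{eq:A} lie in degree one. Every product of nonidentity classes in a strictly unital minimal $A_\infty$ model would have degree two, and so vanishes. This is the minimal model of the simple representations of a finite acyclic quiver. Hence $\cA$ is the derived category of that quiver; compare \cite[Corollary~10.4]{LZb}.

\emph{The case $m=0$.} Now $|D|$ is a fibration over $\PP^1$ with rational general fibre. Contract curves in fibres to obtain a $\PP^1$-bundle $Y\to\PP^1$ with fibre class $H$. The centres $p_i$ lie over distinct points $t_i$, because $X$ is unnodal. Take $\mathbf V=(V,V(H))$, where $V$ is a line bundle of degree $-1$ on the fibres. By \eqref{eq:fibre}, the collection \eqref{eq:A} becomes strong when its torsion members are shifted by $[-1]$. Its algebra is generated by the pencil $H^0(\PP^1,\cO(1))$ and arrows $u_i\colon\cO_{C_i}(-1)[-1]\to\pi^*V$. The relations are $s_iu_i=0$, where $s_i$ vanishes at $t_i$.

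Consider the weighted projective line with weight two at each $t_i$ \cite{GL87}, and put $S_i=\cO(\vec x_i)/\cO$. The collection $(S_1[-1],\dots,S_k[-1],\cO,\cO(\vec c))$ is full and strong, with the same algebra. Hence $\cA$ is the derived category of this weighted projective line.

In both cases, any two exceptional collections in $\cA$ of length $\rk K_0(\cA)$ are equivalent. This is due to Crawley-Boevey for quivers \cite{CB93} and to Meltzer for weighted projective lines \cite{Mel95}. Thus $\bE'$ is equivalent to \eqref{eq:A}. The surface $Y$ is unnodal, so it is $\PP^2$, $\FF_0$ or $\FF_1$. Its collection $(\mathbf V,\cO_Y,\cO_Y(H))$ is standard by \cite{KO94}, and Lemma~\ref{lem:standard}(2) finishes the proof.
\end{proof}

\subsection{Contraction and recognition of fullness}

The next lemma combines the arguments of \cite[Lemma~8.12 and Proposition~8.13]{LZb}. We recall them to keep track of the equivalence class.

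\begin{lemma}\label{lem:contract}
Let $(G,L_1,\dots,L_r)$ be exceptional, with all $L_i$ line bundles. Suppose that there is a nonzero map $L_i\to L_j$ with $i<j$, and that the zero divisor of every such map is a $(-1)$-curve. Then a twist of the collection is equivalent to
\[
 \bigl(\cO_C(-1),f^*G',f^*L'_1,\dots,f^*L'_{r-1}\bigr),
\]
where $f\colon X\to Z$ contracts a $(-1)$-curve $C$ and the $L'_i$ are line bundles.
\end{lemma}

\begin{proof}
Choose such a map with $j-i$ minimal. Write $L_j=L_i(C)$ and $T=L_j/L_i=\cO_C(d)$. If $i<l<j$ and $t=(L_l-L_i)C$, semiorthogonality gives
\[
 \RHom(L_i,L_l)=R\Gamma(\PP^1,\cO(t)),\qquad
 \RHom(L_l,L_j)=R\Gamma(\PP^1,\cO(-t-1)).
\]
One of these has nonzero $H^0$, contrary to minimality. So $j=i+1$.

Replace $(L_i,L_j)$ by its mutation $(T,L_i)$, and move $T$ to the front by right mutations. A preceding line bundle $M$ has $\RHom(T,M)=0$, hence degree $d$ on $C$, and its mutation is the line bundle $M(-C)$. Now twist by $\cO_X((d+1)C)$. The first member becomes $\cO_C(-1)$, and the blowup formula places all the others in $f^*\Db(Z)$.
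\end{proof}

\begin{theorem}\label{thm:lines}
Let $\bE=(G,L_1,\dots,L_r)$ be an exceptional collection of maximal length on an unnodal surface, with $G$ arbitrary and all $L_i$ line bundles.
\begin{enumerate}[(1)]
 \item If $\Hom(L_i,L_j)=0$ for all $i<j$, then $\bE$ is not full.
 \item If the zero divisor of some nonzero map $L_i\to L_j$, $i<j$, is not a $(-1)$-curve, then $\bE$ is full.
 \item Otherwise $\bE$ is full if and only if the collection $(G',L'_1,\dots,L'_{r-1})$ of Lemma~\ref{lem:contract} is full on $Z$.
\end{enumerate}
Whenever $\bE$ is full, it is standard.
\end{theorem}

\begin{proof}
In case (1), let $W_x$ be the projection of $\cO_x$ to $\langle L_1,\dots,L_r\rangle^\perp$. The point height of the line bundles is two \cite[Lemma~6.4]{LZb}. By \cite[Theorem~1.1 and Proposition~6.2]{LZb}, this gives $\End(W_x)=\C$ and $T_xX\hookrightarrow\Ext^1(W_x,W_x)$. No sum of shifts of $G$ has both properties, so $\bE$ is not full.

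Case (2) is Proposition~\ref{prop:moving}, which also shows that $\bE$ is standard. Case (3) follows from Lemma~\ref{lem:contract} and the blowup formula. Since $Z$ is unnodal, induction on the Picard number and Lemma~\ref{lem:standard} prove the last assertion.
\end{proof}

\section{Formal collections in $n+1$ blocks}\label{sec:formal}

\subsection{Two blocks detect tangent vectors}

Let $X$ have dimension $n\ge1$ and a full exceptional collection $(E_1,\dots,E_N)$ divided into blocks. Let $U\subset X$ be a dense open set on which all cohomology sheaves of the $E_i$ are locally free. Recall that $\Ext^*(\cO_x,\cO_x)=\bigwedge^*T_xX$. The following is an instance of the ghost lemma, as used by Rouquier to bound dimensions of derived categories \cite{Rou08}.

\begin{lemma}\label{lem:ghost}
Let $x\in U$, and let $Y$ belong to the subcategory generated by $r$ consecutive blocks. Then $g\,\xi_1\cdots\xi_r=0$ for all $g\in\Ext^*(\cO_x,Y)$ and $\xi_1,\dots,\xi_r\in T_xX$. In particular there are at least $n+1$ blocks.
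\end{lemma}

\begin{proof}
For $r=0$ we have $Y=0$. For $r=1$, the object $Y$ is a sum of shifts of $\cO_X$ near $x$. The module $\Ext^*(\cO_x,\cO_X)$ is concentrated in one degree, so it is annihilated by $T_xX$. In general there is a triangle $Y'\to Y\to Y''$ with $Y''$ generated by the first block and $Y'$ by the other $r-1$. The class $g\xi_1$ vanishes in $Y''$, so it lifts to $Y'$, and induction applies. For the last assertion take $Y=\cO_x$ and $g=\mathrm{id}$.
\end{proof}

Assume from now on that there are $n+1$ blocks. Write $\Db(X)=\langle\cA,\cB\rangle$, where $\cB$ is generated by the last two, and consider the projection triangle
\[
 B_x\xrightarrow{\ \iota\ }\cO_x\xrightarrow{\ \rho\ }A_x.
\]

\begin{lemma}\label{lem:detect}
If $x\in U$ and $\xi\in\Ext^1(\cO_x,\cO_x)$ satisfies $\xi\iota=0$, then $\xi=0$.
\end{lemma}

\begin{proof}
Write $\xi=\eta\rho$. Since $\cA$ is generated by $n-1$ blocks, Lemma~\ref{lem:ghost} gives
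\[
 \xi\,\xi_1\cdots\xi_{n-1}=\eta\,(\rho\,\xi_1\cdots\xi_{n-1})=0
\]
for all $\xi_i\in T_xX$. The pairing $T_xX\otimes\bigwedge^{n-1}T_xX\to\bigwedge^nT_xX$ is perfect.
\end{proof}

\subsection{Vanishing of the Euler class}

\begin{proposition}\label{prop:strong}
A formal full exceptional collection in $n+1$ blocks is strong after shifts.
\end{proposition}

\begin{proof}
Formality gives an enhanced equivalence of $\Db(X)$ with the perfect right dg modules over the graded algebra $\Lambda=\bigoplus_{i,j}\Ext^*(E_i,E_j)$, with zero differential. The derivation $\delta(a)=(\deg a)\,a$ defines a class
\[
 e\in\HH^1(\Lambda)=\HH^1(X)=H^0(X,T_X).
\]
Here we use derived Morita theory \cite{Toe07} and $H^1(X,\cO_X)=0$. The class gives a natural transformation $e_M\colon M\to M[1]$. The local Koszul resolution of the diagonal identifies $e_{\cO_x}\in T_xX$, up to sign, with the value of the vector field at $x$.

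For a dg module $M$, the morphism $e_M$ is, up to sign, the class of the self-extension $M\oplus M$ with action
\[
 (m,m')a=(ma,\ m'a+m\delta(a)).
\]
Suppose that $M$ has a $\C$-linear chain endomorphism $w$ of degree zero with
\begin{equation}\label{eq:weight}
 w(ma)=w(m)a+m\delta(a).
\end{equation}
Then $m\mapsto(m,w(m))$ splits the extension, and $e_M=0$.

Every object of $\cB$ is the cone of a morphism from a sum of shifts of members of one block to such a sum for the next block. As a dg module, it is the cone of a degree-zero homomorphism $P\to P'$ of graded projective $\Lambda$-modules. On $P[1]\oplus P'$, let $w$ multiply a homogeneous element by its degree in $P$ or in $P'$. This operator commutes with the differential and satisfies \eqref{eq:weight}. Therefore $e_{B_x}=0$.

Naturality gives $e_{\cO_x}\iota=0$. By Lemma~\ref{lem:detect} the vector field vanishes on $U$, so $e=0$.

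We finish as in \cite[Theorem~9.1]{LZb}. Compute Hochschild cohomology relative to the vertex idempotents $\epsilon_i$. The differential raises arity by exactly one, so $\delta=[\sum_il_i\epsilon_i,-]$ for some $l_i\in\C$. Thus $\Ext^p(E_i,E_j)\ne0$ implies $p=l_j-l_i$. Subtract a constant on each connected component of the graph of nonzero Ext groups to make the $l_i$ integers. The collection $(E_i[l_i])$ is then strong.
\end{proof}

\subsection{The anticanonical class}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
By Proposition~\ref{prop:strong} we may assume that $T=\bigoplus_iE_i$ is tilting. The algebra $B=\End(T)$ has global dimension at most $n$, because its normalized bar resolution has length at most $n$. Transport the standard $t$-structure $D^{\le0}$ from $B$-modules to $\Db(X)$. Tensoring with $\omega_X^{-1}$ corresponds to $\RHom_B(B^\vee,-)[n]$, where $B^\vee$ is the linear dual. This functor preserves $D^{\le0}$. Hence
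\begin{equation}\label{eq:vanishing}
 \Ext^{>0}(T,T\otimes\omega_X^{-m})=0,\qquad H^{>0}(X,\omega_X^{-m})=0\qquad(m\ge0).
\end{equation}
The second vanishing follows from the first, since $\cO_X$ is a summand of $E_i^\vee\otimes E_i$ for any member of nonzero rank.

\emph{Semiampleness.} Choose $u\colon T^{\oplus r}\to T\otimes\omega_X^{-1}$ with cone in $D^{\le-1}$. Composing twists of sums of $u$ gives
\[
 u_m\colon T^{\oplus r^m}\to T\otimes\omega_X^{-m},
\]
with cone $N_m\in D^{\le-1}$. The components of $u_m$ are products of $m$ components of $u$.

Suppose that $x$ is a base point of $|-mK_X|$ for every $m\ge1$. Trivialize $\omega_X$ near $x$, and choose a discrete valuation ring $R$ of $\C(X)$ dominating $\cO_{X,x}$, with uniformizer $t$. Let $p$ be maximal such that $\cH^p(T)$ has positive rank $s$. Put $V=H^p(T_R)/\text{torsion}$, where $T_R$ is the pullback to $R$.

A morphism $T\to T\otimes\omega_X^{-m}$ acts on $\cH^p(T)/\text{torsion}$, which is locally free in codimension one. So the nonleading coefficients of its characteristic polynomial are global sections of the $\omega_X^{-jm}$, $j\ge1$. For $m\ge1$ they vanish at $x$. Thus all nonempty products of components of $u$ act nilpotently on $V/tV$. By Levitzki's theorem, in a semigroup of nilpotent $s\times s$ matrices every product of $s$ elements is zero. Therefore the image of $u_{sk}$ in $V$ lies in $t^kV$.

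On the other hand, a projective resolution presents $N_m$ as an iterated extension of objects $P_i[i]$, $i\ge1$, where each $P_i$ is a summand of a sum of copies of $T$. Choose $c_i$ such that $t^{c_i}$ annihilates the torsion module $H^{p+i}(T_R)$, with $c_i=0$ for large $i$. Put $c=\sum_ic_i$. Then $t^c$ annihilates $H^p((N_m)_R)$ for every $m$, so the image of $u_m$ contains $t^cV$. Taking $k>c$ gives a contradiction. Thus $-K_X$ is semiample.

\emph{Bigness.} Write $\omega_X^{-m}=g^*L$, where $g\colon X\to Z$ is surjective with connected fibres and $L$ is ample. Let $d=n-\dim Z$. Serre duality on a general fibre gives $R^dg_*\omega_X\ne0$. For large $k$,
\[
 H^d(X,\omega_X^{1-mk})=H^0(Z,R^dg_*\omega_X\otimes L^k)\ne0.
\]
By \eqref{eq:vanishing}, $d=0$.

\emph{Local freeness.} If $-K_X$ is ample, Serre's theorems and \eqref{eq:vanishing} give $\mathcal Ext^{>0}(T,T)=0$. Suppose that a minimal free model of $T$ at a point has extreme degrees $a<b$. Its endomorphism complex is minimal with top degree $b-a$, and has nonzero cohomology there by Nakayama's lemma. This is impossible, so $T$ is a shifted vector bundle.
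\end{proof}

\section{Surfaces with three blocks}\label{sec:three}

\subsection{The root system of a collection}

\begin{lemma}\label{lem:root}
Let $(E,E')$ be an exceptional pair on a weak del Pezzo surface $X$. Then $\RHom(E,E')=0$ if and only if, after a shift of $E'$, the ranks agree and $v=c_1(E')-c_1(E)$ is a root such that neither $v$ nor $-v$ is effective.
\end{lemma}

\begin{proof}
Choose a smooth elliptic curve $Z\in|-K_X|$ \cite[Chapter~8]{Dol12}. The sequence $0\to\omega_X\to\cO_X\to\cO_Z\to0$ and Serre duality give
\[
 \RHom_Z(E|_Z,E|_Z)=\C\oplus\C[-1],\qquad
 \RHom_Z(E|_Z,E'|_Z)=\RHom_X(E,E').
\]
Hence $E|_Z$, and likewise $E'|_Z$, is a shift of a simple sheaf. By Atiyah's classification \cite{Ati57}, simple sheaves on $Z$ are stable and have primitive vector $(\rk,\deg)$. Two of them are orthogonal exactly when these vectors agree and the determinants differ.

So $\RHom(E,E')=0$ if and only if, after a shift, the ranks agree, $K_Xv=0$, and $\cO_Z(v)$ is nontrivial. For classes of rank zero, Riemann--Roch reads
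\begin{equation}\label{eq:rankzero}
 \chi(u,u')=-c_1(u)c_1(u').
\end{equation}
Applied to $u=u'=[E']-[E]$ for an orthogonal pair, it gives $v^2=-2$.

It remains to show that a root $v$ has trivial restriction to $Z$ exactly when $v$ or $-v$ is effective. An effective root is disjoint from $Z$, since $Z^2>0$ and $Zv=0$. Conversely, suppose that $\cO_Z(v)$ is trivial and $-v$ is not effective. Then $H^2(K_X+v)=0$. Also $H^0(K_X+v)=0$, since $(K_X+v)Z<0$, and $\chi(K_X+v)=0$. Thus $H^1(K_X+v)=0$, and a nonzero section of $\cO_Z(v)$ lifts to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that $X$ has such a collection. It has exactly three blocks by Lemma~\ref{lem:ghost}. No three morphisms between distinct members are composable, so a strictly unital minimal model has no higher products. Theorem~\ref{thm:formal} now gives strongness and (a).

Let the block sizes be $\alpha,\beta,\gamma$. By the proof of Lemma~\ref{lem:root}, we may shift so that the members of each block have the same rank and anticanonical degree. Let $\Phi$ consist of the differences $c_1(E')-c_1(E)$ of distinct members of a block. These are noneffective roots. The form \eqref{eq:rankzero} is symmetric, so semiorthogonality shows that roots from different blocks are orthogonal. The same formula shows that $\Phi$ has type
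\begin{equation}\label{eq:type}
 A_{\alpha-1}+A_{\beta-1}+A_{\gamma-1}.
\end{equation}
Its rank is $\alpha+\beta+\gamma-3=9-K_X^2$. This proves (b).

Conversely, assume (a), and let $\Phi$ be as in (b). The root systems $R(X)$ are listed in \cite[Chapter~8]{Dol12}. The classification of subsystems of maximal rank \cite{Dyn52} leaves the following possibilities, each forming one orbit of the Weyl group $W$:
\[
\begin{array}{c|c|l}
 K_X^2&R(X)&\Phi\\ \hline
 9&\emptyset&\emptyset\\
 8&A_1&A_1\\
 6&A_1+A_2&A_1+A_2\\
 5&A_4&A_4\\
 4&D_5&2A_1+A_3\\
 3&E_6&3A_2,\ \ A_1+A_5\\
 2&E_7&A_7,\ \ A_2+A_5,\ \ A_1+2A_3\\
 1&E_8&A_8,\ \ A_1+A_7,\ \ A_1+A_2+A_5,\ \ 2A_4
\end{array}
\]
Through \eqref{eq:type}, these correspond to the fourteen triples of block sizes for which Karpov and Nogin construct full collections on del Pezzo surfaces \cite{KN98}. If $K_X^2\ge5$, then $\Phi=R(X)$. So $X$ has no $(-2)$-curves and their construction applies to $X$.

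Let $K_X^2\le4$. Deform any full exceptional collection $\bG$ on $X$ to $\bG'$ on a del Pezzo surface $X'$, by Lemma~\ref{lem:deform}. Identify the Picard and Grothendieck groups of the two surfaces by parallel transport. Take a Karpov--Nogin collection $\mathbf K$ on $X'$ whose subsystem $\Phi'$ has the type of $\Phi$, and choose $w\in W$ with $w\Phi'=\Phi$.

The coordinates $(\rk,c_1,\chi)$ identify $K_0(X')$ with $\Z\oplus\Pic X'\oplus\Z$. The action of $w$ on the middle factor preserves the Euler form, and therefore commutes with mutations of classes. Since $W$ permutes the blowdowns of $X'$ to $\PP^2$, it takes the classes of one collection \eqref{eq:orlov} to the classes of another. By \cite{KO94}, the classes $w[\mathbf K]$ are thus obtained from $[\bG']$ by a sequence of mutations and shifts.

Apply the same sequence to $\bG$. This gives a full exceptional collection on $X$ with classes $w[\mathbf K]$. Two members corresponding to the same block of $\mathbf K$ have equal ranks, and their first Chern classes differ by an element of $\Phi$. They are completely orthogonal by Lemma~\ref{lem:root}.
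\end{proof}

\begin{remark}
Weak del Pezzo cannot be replaced by del Pezzo. A weak del Pezzo surface of degree at most four with exactly one $(-2)$-curve satisfies (b), because $W$ is transitive on roots and the subsystems in the table are proper. The bound of three blocks is also sharp. The collection \eqref{eq:orlov} has four blocks on the blowup of $\PP^2$ in any positive number of distinct points.
\end{remark}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (i), $X$ is rational by Theorem~\ref{thm:three}. In case (ii), it is rational by \cite[Theorem~1.3]{LZb}. In case (iii), write $L'=L(D)$ with $D$ effective. Since $p_g(X)=0$, we have $H^2(\cO_X(D))=0$, so $h^0(\cO_X(D))\ge2$. Every $D'\in|D|$ has $H^1(\cO_{D'})=0$, and hence has rational components. Thus $X$ is uniruled with $q(X)=0$, and is rational.

Suppose that $X$ is unnodal. In case (i) it is a weak del Pezzo surface without $(-2)$-curves, hence del Pezzo, and \cite{KO94} applies. In case (ii), remove the shifts, move the arbitrary member to the front by left mutations, and apply Theorem~\ref{thm:lines}. In case (iii), $D$ is not a $(-1)$-curve because $\chi(\cO_X(D))\ge2$, so Proposition~\ref{prop:moving} applies. In each case $\bE$ is standard.

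For arbitrary $X$, take the family of Lemma~\ref{lem:deform}. Each hypothesis persists on a neighbourhood of the given fibre. For (i) this is semicontinuity of Ext groups, and for (ii) it is part of the lemma. For (iii), the vanishing of $H^2(\cO_X(D))$ is open and the Euler characteristic is constant. A very general fibre is unnodal, so its collection is standard.
\end{proof}

\begin{thebibliography}{Kra24b}

\bibitem[Ati57]{Ati57} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BP93]{BP93} A.~Bondal and A.~Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{57} (1993).

\bibitem[BS10]{BS10} T.~Bridgeland and D.~Stern, \emph{Helices on del Pezzo surfaces and tilting Calabi--Yau algebras}, Adv. Math. \textbf{224} (2010), 1672--1716.

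\bibitem[CB93]{CB93} W.~Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, CMS Conf. Proc. \textbf{14} (1993), 117--124.

\bibitem[dF05]{dF05} T.~de~Fernex, \emph{Negative curves on very general blow-ups of $\PP^2$}, in: Projective varieties with unexpected properties, de Gruyter, 2005, 199--207.

\bibitem[Dol12]{Dol12} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[Dyn52]{Dyn52} E.~B.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik \textbf{30} (1952), 349--462.

\bibitem[EL16]{EL16} A.~Elagin and V.~Lunts, \emph{On full exceptional collections of line bundles on del Pezzo surfaces}, Mosc. Math. J. \textbf{16} (2016).

\bibitem[GL87]{GL87} W.~Geigle and H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. \textbf{1273} (1987), 265--297.

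\bibitem[Har85]{Har85} B.~Harbourne, \emph{Blowings-up of $\PP^2$ and their blowings-down}, Duke Math. J. \textbf{52} (1985), 129--148.

\bibitem[Hu]{Hu} X.~Hu, \emph{Deformation of exceptional collections}, preprint.

\bibitem[KN98]{KN98} B.~Karpov and D.~Nogin, \emph{Three-block exceptional collections over del Pezzo surfaces}, Izv. Math. \textbf{62} (1998), 429--463.

\bibitem[KO94]{KO94} S.~Kuleshov and D.~Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{58} (1994).

\bibitem[Kra24a]{Kra24a} J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. \textbf{235} (2024), 1009--1018.

\bibitem[Kra24b]{Kra24b} J.~Krah, \emph{Mutations of numerically exceptional collections on surfaces}, Math. Z. \textbf{307} (2024).

\bibitem[Lip69]{Lip69} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

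\bibitem[LZa]{LZa} X.~Lin and S.~Zhang, \emph{Orlov's rationality conjecture for surfaces}, arXiv:2609.21807.

\bibitem[LZb]{LZb} X.~Lin and S.~Zhang, \emph{Functorial height and Orlov's rationality conjecture}, arXiv:2611.23707.

\bibitem[LZZ]{LZZ} X.~Lin, N.~Zhang and S.~Zhang, \emph{Stably irrational varieties with full exceptional collections}, arXiv:2612.20802.

\bibitem[Mel95]{Mel95} H.~Meltzer, \emph{Exceptional sequences for canonical algebras}, Arch. Math. \textbf{64} (1995), 304--312.

\bibitem[Orl92]{Orl92} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\bibitem[Pos95]{Pos95} L.~Positselski, \emph{All strictly exceptional collections in $D^b_{coh}(\PP^m)$ consist of vector bundles}, arXiv:alg-geom/9507014.

\bibitem[Rou08]{Rou08} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

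\bibitem[To\"e07]{Toe07} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667.

\bibitem[Tom]{Tom} R.~Tomonaga, \emph{Weak del Pezzo surfaces are characterized by the existence of $2$-tilting bundles}, arXiv:2510.26199.

\bibitem[Zha06]{Zha06} Q.~Zhang, \emph{Rational connectedness of log $\mathbb Q$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
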